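\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Vol}[2]{\|#2\|_{#1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Isoperimetric Ratios of Polytopes and Their Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The surface area of a convex polytope bounds its volume.
We prove that, in the same way, the total volume of the faces of any one positive
dimension bounds that of every higher dimension, which answers a question of
Eggleston, Gr\"unbaum, and Klee from 1964.
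The inequality extends to convex bodies and to polyhedral complexes.
For consecutive dimensions in a complex, its constant is optimal up to an absolute factor.
\end{abstract}

\section{Introduction}
\label{sec:1}

Given a convex polytope $P \subseteq \R^d$, write $\zeta_p = \zeta_p(P)$ for the sum
of the $p$-dimensional volumes of its $p$-faces.
Thus $\zeta_1$ is the total edge length, $\zeta_{d-1}$ is the surface area, and
$\zeta_d$ is the volume.
The definition applies equally to a \emph{polyhedral complex}: a finite collection of
convex polytopes, closed under taking faces, in which any two members meet in a
common face or not at all.
For $1 \leq r, s \leq d$, the \emph{isoperimetric ratio}
$\zeta_r^{1/r} / \zeta_s^{1/s}$ does not change under scaling, and we write
$\rho(d,r,s)$ for its supremum over all $d$-dimensional convex polytopes.
We ask for which triples this supremum is finite.

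\smallskip
Thin boxes show that it is infinite for $r < s$.
For $r > s$, \cite{EGK64} proves that it is finite if $r = d$, if $r = d-1$, or if
$s$ divides $r$, and \cite{Kle70} poses the other cases as a research problem;
see also \cite{Bur79,LaMa70} for work on the measures of skeleta.
To our knowledge these cases have remained open, beginning with $\rho(5,3,2)$.
The obstacle is that for $r \leq d-2$, a single $(r-1)$-face may belong to arbitrarily
many $r$-faces, so adding the isoperimetric inequalities of the $r$-faces counts it
arbitrarily often.
We settle all cases by proving that every polyhedral complex in $\R^d$ satisfies
\begin{align}
  \zeta_1 \;\geq\; (2!\,\zeta_2)^{1/2} \;\geq\; (3!\,\zeta_3)^{1/3}
    \;\geq\; \ldots \;\geq\; (d!\,\zeta_d)^{1/d} .
  \label{eqn:chain}
\end{align}
In particular, $\rho(d,r,s) < 1$ whenever $r > s$.
More precisely, we prove for $2 \leq r \leq d$ that
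\begin{align}
  \zeta_{r-1} \;\geq\; \I_{r,d} \; \zeta_r^{(r-1)/r} ,
  \qquad \text{with} \qquad
  \I_{r,d} = r \, \nu_r^{1/r} \, \binom{d/2}{r/2}^{\!1/r}
     \frac{\Gamma(\frac{d-r+1}{2})}{\sqrt{\pi} \; \Gamma(\frac{d-r+2}{2})} .
  \label{eqn:main}
\end{align}
Here $\nu_r$ is the volume of the unit ball in $\R^r$, and the binomial coefficient is
defined through the Gamma function; see Table~\ref{tbl:constants} for some values.
For $d = r$, this is the classical isoperimetric inequality with its sharp constant.
In general, $\I_{r,d} \geq \sqrt{d/(d-r+1)}$, and we show that no constant larger than
a fixed multiple of this square root is possible.

\begin{table}[hbt]
  \centering
  \begin{tabular}{c||cccccc}
    & $d=2$ & $3$ & $4$ & $5$ & $6$ & $d \to \infty$ \\ \hline\hline
    $r=2$ & 3.54 & 2.76 & 2.50 & 2.37 & 2.30 & 2.00 \\
    $3$   &      & 4.83 & 3.67 & 3.28 & 3.08 & 2.48 \\
    $4$   &      &      & 5.96 & 4.44 & 3.92 & 2.82
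  \end{tabular}
  \caption{The constant $\I_{r,d}$, rounded down.
    For $r=3$ and $d=5$, inequality \eqref{eqn:main} reads
    $\zeta_2^3 \geq \frac{45\pi}{4} \zeta_3^2$.}
  \label{tbl:constants}
\end{table}

The approach comes from the analysis of Voronoi scapes by Edelsbrunner and
Nikitenko~\cite{EdNi20}.
They multiply the volume of each Delaunay cell by that of its orthogonal Voronoi cell,
control the sum of these products with a tiling, and average over directions using two
projection moments.
Their distortion constant is the binomial coefficient in \eqref{eqn:main}.
A general complex has no Voronoi tessellation attached to it, so we construct one.
After projection to a random $r$-plane, each $r$-face receives a weighted Voronoi cell
of prescribed volume inside the unit ball.
Orthogonality forces the cells around a common $(r-1)$-face to share one diameter of
the ball, however many of them there are.

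Several further ideas are borrowed.
The sites of the tessellation form a reciprocal figure in the sense of
Maxwell~\cite{Max64}, and the weights are those of \cite{AHA98}.
Transporting mass to a ball is how Gromov proves the isoperimetric inequality
\cite{MiSc86}, and \cite{Cas10} combines transport with projections to treat
submanifolds.
Convex bodies of prescribed volume whose widths have a bounded sum along lines are
reminiscent of Guth's proof of the multilinear Kakeya inequality \cite{Gut10}, and
\cite{Ser18} uses transport for a related estimate on tensor fields.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} collects estimates for projections to a random plane.
Section~\ref{sec:3} tiles the ball with weighted Voronoi cells.
Section~\ref{sec:4} assigns these cells to the faces.
Section~\ref{sec:5} bounds the resulting mixed cell volumes from both sides.
Section~\ref{sec:6} proves \eqref{eqn:chain} and \eqref{eqn:main}, as well as a variant
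for complexes of bounded diameter.
Section~\ref{sec:7} constructs nearly extremal polytopes.
Section~\ref{sec:8} lists what remains open.

\section{Shadows on a Random Plane}
\label{sec:2}

Throughout, $2 \leq r \leq d$ unless stated otherwise, and $\Vol{p}{\cdot}$ is the
$p$-dimensional Hausdorff measure.
Let $L$ be a uniformly random $r$-dimensional linear subspace of $\R^d$, and write
$F|_L$ for the orthogonal projection of $F$ to $L$.
For a linear subspace $T$ of dimension $p \leq r$, let $J_T$ be the factor by which
this projection multiplies $p$-dimensional volume in $T$.
If $p = r$, then \cite[Lemma 2.1]{EdNi20} gives the first two moments:
\begin{align}
  \E J_T = \m_{r,d}
     = \frac{\Gamma(\frac{r+1}{2}) \, \Gamma(\frac{d-r+1}{2})}
            {\Gamma(\frac{1}{2}) \, \Gamma(\frac{d+1}{2})} ,
  \qquad
  \E J_T^2 = 1 \Big/ \binom{d}{r} .
  \label{eqn:moments}
\end{align}
These formulas also hold for $r=1$, and their quotient is
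$\D_{r,d} = \binom{d/2}{r/2}$.
In this notation, $\I_{r,d} = r (\nu_r \D_{r,d})^{1/r} \, \m_{1,d-r+1}$.

\begin{lemma}[Expected Shadows]
  \label{lem:shadows}
  Let $S$ be a linear subspace of dimension $r-1$, and let $T_1, \ldots, T_N$ be
  linear subspaces of dimension $r$.
  Given $W_1, \ldots, W_N > 0$, set $W = \sum_i W_i$ and $X = \sum_i W_i J_{T_i}$.
  Then
  \begin{align}
    \E J_S &= \m_{r,d} \, / \, \m_{1,d-r+1} ,
      \label{eqn:shadow1} \\
    \E X^{(r-1)/r} &\geq \m_{r,d} \; \D_{r,d}^{1/r} \; W^{(r-1)/r} .
      \label{eqn:shadow2}
  \end{align}
\end{lemma}
\begin{proof}
  A uniformly random linear hyperplane in $L$ is a uniformly random
  $(r-1)$-dimensional subspace of $\R^d$, and the projection to it factors through $L$.
  Hence $\m_{r-1,d} = \m_{r-1,r} \, \E J_S$, and substituting the Gamma functions
  gives \eqref{eqn:shadow1}.

  By \eqref{eqn:moments} and the triangle inequality in $L^2$, we have
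  $\E X = \m_{r,d} W$ and $\E X^2 \leq W^2 / \binom{d}{r}$.
  H\"older's inequality gives
  $\E X \leq (\E X^{(r-1)/r})^{r/(r+1)} (\E X^2)^{1/(r+1)}$.
  Therefore $\E X^{(r-1)/r} \geq \E X \, (\E X / \E X^2)^{1/r}$, which implies
  \eqref{eqn:shadow2}.
\end{proof}

We also need to know the size of the constant in \eqref{eqn:main}.

\begin{lemma}[Size of Constant]
  \label{lem:constant}
  We have $\I_{r,d} \geq \I_r$, in which $\I_r = r \, \Gamma(\frac{r}{2}+1)^{-2/r}$.
  Furthermore,
  \[
    \I_r \geq 2, \qquad \I_r^{\,r} \geq r^r / r! , \qquad
    \I_{r,d} \geq \sqrt{d/(d-r+1)} .
  \]
\end{lemma}
\begin{proof}
  Set $q = d-r$ and $b_j = \Gamma(\frac{j+2}{2}) / \Gamma(\frac{j+1}{2})$.
  Using $\nu_r = \pi^{r/2} / \Gamma(\frac{r}{2}+1)$, we get
  \[
    \I_{r,d} / \I_r = (b_{q+1} b_{q+2} \cdots b_d)^{1/r} / \, b_q .
  \]
  The Gamma function is log-convex, so the $b_j$ increase and this quotient is at
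  least $1$.
  Log-convexity also gives $\Gamma(\frac{r}{2}+1)^2 \leq r!$, and hence
  $\I_r^{\,r} \geq r^r/r!$.
  The bound $\I_r \geq 2$ says $\Gamma(x+1) \leq x^x$ for $x = r/2$.
  This holds for $x = 1$ and $x = \frac{3}{2}$, and it passes from $x$ to $x+1$.
  Finally, $b_{j-1} b_j = j/2$ implies $j/2 \leq b_j^2 \leq (j+1)/2$.
  The geometric mean of $q+1, \ldots, d$ is at least $d!^{1/d} \geq d/e$, so
  $\I_{r,d}^2 \geq \frac{4}{e} \cdot \frac{d}{q+1}$.
\end{proof}

\section{Tiling the Ball}
\label{sec:3}

Let $B$ be the unit ball in $\R^r$, and let $x_1, \ldots, x_N \in \R^r$ be distinct
points, called \emph{sites}.
Given real numbers $c_1, \ldots, c_N$, the \emph{tile} of $x_i$ is
\begin{align}
  K_i = \{ z \in B \mid \langle x_i, z \rangle - c_i \geq \langle x_j, z \rangle - c_j
           \text{ for all } j \} .
\end{align}
The tiles are the cells of a weighted Voronoi tessellation, clipped to the ball.
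They are compact and convex, and their volumes can be prescribed.
This is a result of \cite{AHA98}, whose short proof we include.

\begin{lemma}[Prescribed Volumes]
  \label{lem:volumes}
  If $a_1, \ldots, a_N$ are positive with sum $1$, then the $c_i$ can be chosen such
  that $\Vol{r}{K_i} = a_i \nu_r$ for all $i$.
\end{lemma}
\begin{proof}
  Consider the continuous function
  \[
    \Phi(c) = \frac{1}{\nu_r} \int_B \max_i \, (\langle x_i, z \rangle - c_i) \dd z
              + \sum\nolimits_i a_i c_i .
  \]
  Adding the same constant to all $c_i$ does not change it.
  If $\min_i c_i = 0$, then the integral is non-negative because linear functions have
  mean zero on $B$, so $\Phi(c) \geq \sum_i a_i c_i$.
  It follows that $\Phi$ attains its minimum.
  Since the sites are distinct, the maximizing index is unique for almost every $z$.
  Dominated convergence thus gives
  $\partial \Phi / \partial c_i = a_i - \Vol{r}{K_i} / \nu_r$, and this vanishes at
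  the minimum.
\end{proof}

Write $h(K,n) = \max_{z \in K} \langle z, n \rangle$ for the support function of a
compact convex set, and $w(K,n) = h(K,n) + h(K,-n)$.
For a unit vector $n$, the latter is the \emph{width} of $K$, that is, the length of
its projection to the line spanned by $n$.

\begin{lemma}[Collinear Sites]
  \label{lem:collinear}
  Suppose that all tiles are non-empty, and that the sites $x_i$ with $i \in I$ lie on
  a line with unit direction $n$.
  Then $\sum_{i \in I} w(K_i, n) \leq 2$.
\end{lemma}
\begin{proof}
  For different $i, j \in I$, we have $x_i - x_j = t n$ with $t \neq 0$.
  The tiles $K_i$ and $K_j$ lie on opposite sides of the hyperplane
  $t \langle n, z \rangle = c_i - c_j$.
  The map $z \mapsto \langle n, z \rangle$ therefore takes the tiles with index in $I$
  to subintervals of $[-1,1]$ with pairwise disjoint interiors.
\end{proof}

\section{Orthogonal Duals}
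\label{sec:4}

The combinatorics of the faces plays no role in the argument.
What matters is that they are flat and lie in different planes.

\begin{definition}[Plates]
  An \emph{$r$-plate} in $\R^d$ is a subset of an affine $r$-plane that is either an
  $r$-dimensional compact convex set or a non-empty finite union of $r$-dimensional
  convex polytopes.
  Its boundary is taken within this plane.
  A family of $r$-plates is \emph{spread} if no two of them lie in the same $r$-plane.
\end{definition}

For this section and the next, fix a spread family of $r$-plates $F_1, \ldots, F_N$.
Let $T_i$ be the $r$-dimensional linear subspace parallel to $F_i$, and set
$\Sigma = \bigcup_i \partial F_i$.
Integrals over $\Sigma$, and the words ``almost every'', refer to $(r-1)$-dimensional
measure.
For almost every $y \in \Sigma$, all boundaries that contain $y$ have a tangent
$(r-1)$-plane at $y$, and these planes agree.
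For polytopes, this holds because two $(r-1)$-polytopes that overlap in positive
measure span the same plane.
For curved boundaries, it is the locality of tangent spaces of rectifiable sets
\cite[Proposition 10.5]{Mag12}.
Let $S_y$ be the linear subspace parallel to the common tangent plane, so that
$S_y \subseteq T_i$ whenever $y \in \partial F_i$.

Call $L$ \emph{generic} if the projection to $L$ is injective on every $T_i$, which is
the case with probability $1$.
Then $S_y|_L$ is a hyperplane in $L$, and we write $n_y$ for either of its unit normals.

\begin{lemma}[Reciprocal Sites]
  \label{lem:sites}
  For generic $L$, there are points $x_1, \ldots, x_N \in L$ such that $x_i = x_j$ if
  and only if $T_i = T_j$, and such that $x_i - x_j$ is orthogonal to
  $(T_i \cap T_j)|_L$ for all $i, j$.
\end{lemma}
\begin{proof}
  Let $A_i \colon L \to \R^d$ be the linear map with image $T_i$ that inverts the
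  projection.
  For $g \in \R^d$, set $x_i = A_i^{\top} g$.
  If $T_i = T_j$, then $x_i = x_j$.
  Otherwise $A_i \neq A_j$, so $x_i = x_j$ only for $g$ in a proper subspace, and we
  choose $g$ outside these finitely many subspaces.
  For $v \in T_i \cap T_j$, we have $A_i (v|_L) = v = A_j (v|_L)$, and therefore
  $\langle x_i, v|_L \rangle = \langle g, v \rangle = \langle x_j, v|_L \rangle$.
\end{proof}

Geometrically, the height in direction $g$ turns each plate into the graph of an affine
function over its shadow, and $x_i$ is the gradient of this function.
The shadows may overlap in an arbitrary way.
We write $X_i = \Vol{r}{F_i|_L}$ for their volumes, and $X = \sum_i X_i$.

\begin{lemma}[Dual Cells]
  \label{lem:dual}
  For generic $L$, there are compact convex sets $K_1, \ldots, K_N \subseteq L$ such
  that $\Vol{r}{K_i} \geq \nu_r X_i / X$ for every $i$, and
  \begin{align}
    \sum\nolimits_{i \,:\, y \in \partial F_i} w(K_i, n_y) \leq 2
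    \qquad \text{for almost every } y \in \Sigma .
    \label{eqn:budget}
  \end{align}
\end{lemma}
\begin{proof}
  Use the distinct points among the $x_i$ of Lemma~\ref{lem:sites} as sites.
  By Lemma~\ref{lem:volumes}, we can tile the unit ball of $L$ so that the site $x$
  receives the fraction $\sum_{j : x_j = x} X_j / X$ of the volume.
  Let $K_i$ be the tile of $x_i$.
  Parallel plates thus share a tile, and the bound on the volume is immediate.

  The plates whose boundaries contain $y$ lie in different planes through a common
  point.
  No two of them are parallel, so their sites are distinct.
  Each of their subspaces $T_i$ contains $S_y$, so the differences of their sites are
  orthogonal to $S_y|_L$.
  These sites therefore lie on a line with direction $n_y$, and
  Lemma~\ref{lem:collinear} gives \eqref{eqn:budget}.
\end{proof}

\section{Mixed Cells}
\label{sec:5}

Consider a polytope $F$ and a convex body $K$, both of full dimension in $\R^r$.
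Pair each facet $\gamma$ of $F$ with the projection $\gamma^*$ of $K$ to the line
orthogonal to $\gamma$.
Following \cite{EdNi20}, we think of $\Vol{r-1}{\gamma} \Vol{1}{\gamma^*}$ as the
volume of a mixed cell.
The sum of these volumes is the integral of $w(K,n)$ over $\partial F$, in which $n$ is
the outward unit normal, and in this form it is defined for every plate.

We will also use a variant for cones.
By a \emph{cone} we mean the $r$-plate obtained by joining a polyhedral $(r-1)$-plate,
the \emph{base}, to a point outside its plane.
Joining the boundary of the base to the same point gives the \emph{mantle}.

\begin{lemma}[Mixed Cells of One Plate]
  \label{lem:one}
  Let $F$ be an $r$-plate and $K$ an $r$-dimensional compact convex set in $\R^r$. Then
  \begin{align}
    \int_{\partial F} w(K,n) \;\geq\; 2r \, \Vol{r}{F}^{(r-1)/r} \, \Vol{r}{K}^{1/r} .
    \label{eqn:one}
  \end{align}
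  If $F$ is a cone, then its mantle contributes at least half of the integral.
\end{lemma}
\begin{proof}
  The Wulff inequality states that
  $\int_{\partial F} h(K,n) \geq r \Vol{r}{F}^{(r-1)/r} \Vol{r}{K}^{1/r}$;
  see \cite[Theorem 20.8]{Mag12}.
  For convex $F$, it is Minkowski's first inequality \cite[Theorem 7.2.1]{Sch14}.
  The position of $K$ is immaterial because $\int_{\partial F} n = 0$.
  Adding the inequalities for $K$ and $-K$ gives \eqref{eqn:one}.

  For a cone with base $E$ and mantle $M$, the normal is a constant $n_0$ on $E$, so
  $\Vol{r-1}{E} \, n_0 = - \int_M n$.
  Since $w(K, \cdot)$ is a norm, it follows that
  $\Vol{r-1}{E} \, w(K,n_0) \leq \int_M w(K,n)$.
\end{proof}

We now add the mixed cells of all plates, once plate by plate, and once point by point
along $\Sigma$.

\begin{corollary}[Isoperimetry of Shadows]
  \label{cor:shadows}
  For generic $L$,
  \begin{align}
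    \int_{\Sigma} J_{S_y} \dd y \;\geq\; r \, \nu_r^{1/r} \, X^{(r-1)/r} .
    \label{eqn:flat}
  \end{align}
  If all plates are cones, then the integral over the union of their mantles is at
  least half the right-hand side.
\end{corollary}
\begin{proof}
  Take the sets $K_i$ of Lemma~\ref{lem:dual}.
  The projection is an affine bijection from the plane of $F_i$ to $L$.
  It maps $\partial F_i$ to the boundary of $F_i|_L$, with Jacobian $J_{S_y}$ at $y$
  and with normal $\pm n_y$ at the image of $y$.
  Hence
  \begin{align}
    2 \int_{\Sigma} J_{S_y} \dd y
      &\geq \sum\nolimits_i \int_{\partial F_i} w(K_i, n_y) \, J_{S_y} \dd y
        \label{eqn:sum1} \\
      &\geq 2r \sum\nolimits_i X_i^{(r-1)/r} \, (\nu_r X_i / X)^{1/r}
       \;=\; 2r \, \nu_r^{1/r} X^{(r-1)/r} ,
        \label{eqn:sum2}
  \end{align}
  where \eqref{eqn:sum1} follows from \eqref{eqn:budget}, and \eqref{eqn:sum2} from
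  Lemma~\ref{lem:one} applied to $F_i|_L$ and $K_i$.
  For cones, replace each $\partial F_i$ by the mantle and $\Sigma$ by the union of the
  mantles.
  Then \eqref{eqn:sum1} still holds, and \eqref{eqn:sum2} loses at most a factor $2$.
\end{proof}

The constant in \eqref{eqn:flat} is that of the classical isoperimetric inequality,
even though a piece of boundary shared by many plates is counted only once.

\section{Isoperimetric Ratios}
\label{sec:6}

It remains to average over the plane of projection.

\begin{theorem}[Isoperimetry of Plates]
  \label{thm:plates}
  Let $F_1, \ldots, F_N$ be a spread family of $r$-plates in $\R^d$. Then
  \[
    \Big\| \bigcup\nolimits_i \partial F_i \Big\|_{r-1}
      \;\geq\; \I_{r,d} \, \Big( \sum\nolimits_i \Vol{r}{F_i} \Big)^{(r-1)/r} .
  \]
  If all plates are cones, then the measure of the union of their mantles is at least
  half the right-hand side.
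\end{theorem}
\begin{proof}
  Set $W_i = \Vol{r}{F_i}$ and $W = \sum_i W_i$, so that $X = \sum_i W_i J_{T_i}$.
  Take expectations in \eqref{eqn:flat}.
  With Fubini's theorem and \eqref{eqn:shadow1} on the left, and \eqref{eqn:shadow2} on
  the right, we get
  \[
    \frac{\m_{r,d}}{\m_{1,d-r+1}} \, \Vol{r-1}{\Sigma}
      \;\geq\; r \, \nu_r^{1/r} \, \m_{r,d} \, \D_{r,d}^{1/r} \, W^{(r-1)/r} .
  \]
  This is the first claim.
  The second follows in the same way from the second part of
  Corollary~\ref{cor:shadows}.
\end{proof}

We state the main result so that it includes general convex bodies.
A \emph{face} of a compact convex set $C$ is a convex subset that contains every
segment in $C$ whose midpoint it contains.
The \emph{$p$-skeleton} is the union of the faces of dimension at most $p$, and
$\zeta_p(C) \in [0, \infty]$ is its $p$-dimensional Hausdorff measure;
see \cite[Section 2.1]{Sch14}.
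For polytopes, this agrees with the definition in Section~\ref{sec:1}.

\begin{theorem}[Isoperimetry of Skeleta]
  \label{thm:skeleta}
  Every polyhedral complex and every compact convex set in $\R^d$ satisfies
  \eqref{eqn:main} for $2 \leq r \leq d$, and it satisfies \eqref{eqn:chain}.
\end{theorem}
\begin{proof}
  In a complex, group the $r$-dimensional members by the planes they span.
  The unions of the groups form a spread family of plates with total volume $\zeta_r$,
  and their boundaries are covered by the $(r-1)$-dimensional members.
  Theorem~\ref{thm:plates} gives \eqref{eqn:main}.

  For a compact convex set $C$, we may assume $\zeta_{r-1} < \infty$.
  Each $r$-face is the intersection of $C$ with the plane it spans, so the $r$-faces
  form a spread family, and their boundaries lie in the $(r-1)$-skeleton.
  By Theorem~\ref{thm:plates}, any finitely many of them have total volume at most
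  $(\zeta_{r-1} / \I_{r,d})^{r/(r-1)}$.
  Hence there are at most countably many, and their union obeys the same bound.
  The rest of the $r$-skeleton lies in the $(r-1)$-skeleton, whose $r$-dimensional
  measure is zero.
  This proves \eqref{eqn:main}.

  In both cases, Lemma~\ref{lem:constant} now gives
  $\zeta_{r-1}^r \geq \frac{r^r}{r!} \zeta_r^{r-1}$.
  Multiplying by $(r-1)!^r$, we obtain
  $((r-1)! \, \zeta_{r-1})^r \geq (r! \, \zeta_r)^{r-1}$, which is \eqref{eqn:chain}.
\end{proof}

This answers the question we started with.

\begin{corollary}[Bounded Ratios]
  \label{cor:ratios}
  For $1 \leq r, s \leq d$, the supremum $\rho(d,r,s)$ is finite if and only if
  $r \geq s$.
  In this case, $\rho(d,r,s) \leq s!^{1/s} / \, r!^{1/r}$, independently of $d$.
\end{corollary}
\begin{proof}
  The upper bound is \eqref{eqn:chain}.
  If $r < s$, then the box $[0,1]^r \times [0,\varepsilon]^{d-r}$ has $\zeta_r \geq 1$,
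  while $\zeta_s$ goes to zero with $\varepsilon$.
\end{proof}

The exponent in $\zeta_r = O(\zeta_s^{r/s})$ is dictated by scaling.
If the complex is confined to a ball, then its skeleta can be large only by having many
faces.
In this situation, the exponent drops to the one familiar from the Kruskal--Katona
theorem on the face numbers of simplicial complexes \cite{Kat68,Kru63}.

\begin{theorem}[Skeleta in a Ball]
  \label{thm:ball}
  Let $1 \leq s < r \leq d$.
  Every polyhedral complex in the unit ball of $\R^d$ satisfies
  $\zeta_r^{1/(r+1)} \leq \frac{r}{s} \, \zeta_s^{1/(s+1)}$.
\end{theorem}
\begin{proof}
  Fix $2 \leq p \leq d$, and group the $p$-dimensional members into plates as before.
  Join each plate to the point $(0,1) \in \R^d \times \R$ to get a spread family of
  $(p+1)$-dimensional cones in $\R^{d+1}$.
  The distance from the apex to the plane of any member is between $1$ and $\sqrt{2}$.
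  The cones thus have total volume at least $\zeta_p / (p+1)$, and the union of their
  mantles has measure at most $\sqrt{2} \, \zeta_{p-1} / p$.
  Theorem~\ref{thm:plates} and $\I_{p+1,d+1} \geq 2$ imply
  \[
    \zeta_p^{p/(p+1)} \leq \sqrt{2} \, \tfrac{p+1}{p} \, \zeta_{p-1}
      \leq e \, \zeta_{p-1} .
  \]
  Hence $\zeta_p^{1/(p+1)} \leq e^{1/p} \, \zeta_{p-1}^{1/p}$.
  Combine these inequalities for $s < p \leq r$, and use
  $\sum_{p=s+1}^r \frac{1}{p} \leq \ln \frac{r}{s}$.
\end{proof}

\section{Nearly Extremal Polytopes}
\label{sec:7}

The exponents in Theorem~\ref{thm:ball} are optimal for $d \geq 2r+2$, already for
convex polytopes.
Indeed, take the cyclic polytope whose vertices are the points
$(t, t^2, \ldots, t^d) / \sqrt{d}$ with $t = \frac{1}{n}, \frac{2}{n}, \ldots, 1$.
Any $r+1$ or fewer vertices span a face.
For $p \leq r$, the quotient $\zeta_p / n^{p+1}$ is therefore a Riemann sum with a
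positive limit, so both sides of the inequality have order $n$.

To match \eqref{eqn:main}, we use a simplex if $d-r$ is comparable to $d$.
Otherwise, we need a polytope of small volume whose facets meet at nearly right angles.
The second condition below is the restricted isometry property of Gaussian matrices
\cite{CaTa05}.

\begin{lemma}[Random Slabs]
  \label{lem:slabs}
  There are absolute constants $c_0, C_0 > 0$ such that for all integers
  $1 \leq k \leq c_0 d$, there is a polytope
  $P = \{ x \in \R^d \mid |\langle g_i, x \rangle| \leq 1 \text{ for } 1 \leq i \leq N \}$
  with the following properties:
  \begin{enumerate}
    \item no point lies on more than $d$ of the hyperplanes
      $\langle g_i, x \rangle = \pm 1$;
    \item the Gram matrix $G$ of any $k$ or fewer of the $g_i$ satisfies
      $\| G^{-1} - \mathrm{Id} \| \leq \frac{1}{4}$ in operator norm;
    \item $\Vol{d}{P}^{1/d} \leq C_0 \sqrt{k/d}$.
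  \end{enumerate}
\end{lemma}
\begin{proof}
  Set $\varepsilon = 1/3200$, $n = \lceil e^{\varepsilon d/k} \rceil \geq 2$, and
  $N = 2dn$.
  Let all coordinates of all $g_i$ be independent centered Gaussians with variance $1/d$.
  Almost surely, $P$ is bounded and has Property~1.

  By \cite[Theorem II.13]{DaSz01}, the singular values of the matrix formed by $k$ given
  vectors $g_i$ are all within $\sqrt{k/d} + t$ of $1$, except with probability at most
  $2 e^{-d t^2/2}$.
  For $t = 1/20$ and $c_0 \leq 1/400$, they then lie in $[0.9, 1.1]$, which gives
  Property~2 for these vectors and for every subset of them.
  If $c_0$ is small enough, then
  $\binom{N}{k} \leq (4ed/k)^k e^{\varepsilon d} \leq e^{2 \varepsilon d}$.
  Property~2 thus fails with probability at most $2 e^{-d/1600}$.
  Since $d \geq 1/c_0$, this is less than $\frac{1}{2}$ for small $c_0$.

  In a fixed direction, the boundary of $P$ is at distance $\sqrt{d}/Z_N$ from the
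  origin, in which $Z_N$ is the largest absolute value among $N$ independent standard
  Gaussians.
  Splitting them into $2d$ groups of size $n$, we get
  \[
    \E \Vol{d}{P} = \nu_d \, d^{d/2} \, \E Z_N^{-d}
      \leq (2 \pi e)^{d/2} \, \big( \E Z_n^{-1/2} \big)^{2d} .
  \]
  For a standard Gaussian $\xi$ and $\tau = \sqrt{\ln n}$, we have
  \[
    \E Z_n^{-1/2} \leq \tau^{-1/2}
       + \E |\xi|^{-1/2} \cdot \mathbb{P}(|\xi| \leq \tau)^{n-1} = O(\tau^{-1/2}) ,
  \]
  because $\mathbb{P}(|\xi| > \tau) = n^{-1/2 - o(1)}$.
  As $\tau^2 \geq \varepsilon d/k$, it follows that
  $(\E \Vol{d}{P})^{1/d} = O(\sqrt{k/d})$.
  By Markov's inequality, Property~3 holds with probability at least $\frac{1}{2}$ for
  a suitable $C_0$, so some outcome has all three properties.
\end{proof}

\begin{theorem}[Optimality]
  \label{thm:optimal}
  There is an absolute constant $C$ such that for all $2 \leq r \leq d$, some convex
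  polytope in $\R^d$ has $\zeta_r > 0$ and
  \[
    \zeta_{r-1} \;\leq\; C \sqrt{d/(d-r+1)} \;\, \zeta_r^{(r-1)/r} .
  \]
  If $r \geq \ln d$, then the polytope can be chosen $d$-dimensional.
\end{theorem}
\begin{proof}
  Set $k = d-r+1$.
  Decreasing $c_0$ if necessary, we assume $4 C_0 \sqrt{c_0} \leq 1$.

  Suppose first that $k > c_0 d$.
  The regular $n$-simplex with edges of length $\sqrt{2}$ has
  $p! \, \zeta_p = \sqrt{p+1} \, \binom{n+1}{p+1}$.
  For $n \geq r$, the estimates $r! \geq (r/e)^r$ and $\binom{a}{b} \leq (ea/b)^b$ give
  \begin{align}
    \frac{\zeta_{r-1}}{\zeta_r^{(r-1)/r}}
      \;\leq\; \frac{r(r+1)}{n-r+1} \, \zeta_r^{1/r}
      \;\leq\; e^2 \, \frac{n+1}{n-r+1} \, \big( e (n+1) \big)^{1/r} .
    \label{eqn:simplex}
  \end{align}
  Take $n = d$ if $r \geq \ln d$, and $n = 2r \leq d$ otherwise.
  Either way, \eqref{eqn:simplex} is bounded by an absolute constant.

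  Suppose next that $k \leq c_0 d$, and let $P$ be the polytope of
  Lemma~\ref{lem:slabs}.
  For a face $F$ of dimension $p$, the divergence theorem gives
  \begin{align}
    p \, \Vol{p}{F} = \sum\nolimits_{\gamma}
      \langle x_\gamma, n_{F,\gamma} \rangle \, \Vol{p-1}{\gamma} ,
    \label{eqn:pyramid}
  \end{align}
  in which $\gamma$ ranges over the facets of $F$, $x_\gamma$ is any point of $\gamma$,
  and $n_{F,\gamma}$ is the outward unit normal of $\gamma$ within $F$.
  Fix a face $\gamma$ of dimension $d-j$, with $1 \leq j \leq k$.
  By Property~1, it lies on exactly $j$ of the hyperplanes.
  After relabeling and changing signs, which preserves Property~2, they are
  $\langle g_i, x \rangle = 1$ for $1 \leq i \leq j$.
  Let $G$ be the Gram matrix of $g_1, \ldots, g_j$.
  The projection of $x_\gamma$ to their span is $\sum_i \lambda_i g_i$, with
  $\lambda = G^{-1} \mathbf{1}$.

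  There are $j$ faces of dimension $d-j+1$ that contain $\gamma$, one for each omitted
  equation.
  If $F$ omits the $i$-th equation, then $n_{F,\gamma}$ is the direction of the
  component of $g_i$ orthogonal to the other $j-1$ vectors.
  This component has length $\ell_i = ((G^{-1})_{ii})^{-1/2} \in [0.89, 1.16]$, and
  $\langle x_\gamma, n_{F,\gamma} \rangle = \lambda_i \ell_i$.
  Since $\| \lambda - \mathbf{1} \| \leq \sqrt{j}/4$, we have
  \[
    \sum\nolimits_i \lambda_i \ell_i
      \;\geq\; 0.89 \, j - \tfrac{1}{4} \cdot 1.16 \, j \;\geq\; j/2 .
  \]
  Adding \eqref{eqn:pyramid} over all faces of dimension $d-j+1$ thus yields
  $(d-j+1) \, \zeta_{d-j+1} \geq \frac{j}{2} \, \zeta_{d-j}$.
  The cases $j < k$ imply
  $\zeta_r \leq 2^{k-1} \binom{d}{k-1} \zeta_d \leq 4^d \zeta_d$, and the case $j = k$
  says $\zeta_{r-1} \leq \frac{2r}{k} \zeta_r$.
  With Property~3 and $4 C_0 \sqrt{k/d} \leq 1$, we conclude that
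  \[
    \frac{\zeta_{r-1}}{\zeta_r^{(r-1)/r}}
      \;\leq\; \frac{2r}{k} \, \Big( 4 C_0 \sqrt{k/d} \Big)^{d/r}
      \;\leq\; 8 C_0 \sqrt{d/k} . \qedhere
  \]
\end{proof}

\section{Discussion}
\label{sec:8}

This paper decides for every triple whether the isoperimetric ratio is bounded, and it
shows that the best constant in \eqref{eqn:main} for complexes in $\R^d$ has order
$\sqrt{d/(d-r+1)}$, uniformly in both parameters.
We have not determined its exact value for $d > r$.
If $d$ is unrestricted and $r$ goes to infinity, then the best constant is at least
$2e - o(1)$ by Lemma~\ref{lem:constant}, and at most $e^2 + o(1)$ by
\eqref{eqn:simplex} with $n = r^2$.
In contrast, the constant $r \nu_r^{1/r}$ for a single face grows like $\sqrt{r}$, so
for large $r$, many faces that share their boundaries do better than one round face.
\emph{Are the skeleta of simplices asymptotically optimal, so that the limit is $e^2$?}

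\smallskip
We make no claim of optimality for the constants obtained by passing through several
dimensions, nor for $d$-dimensional polytopes with $r < \ln d$.
The proof uses only that the faces are flat and span different planes, and it ignores
that they bound a common convex set.
\emph{Does $\rho(d,r,s)$ go to zero when $r > s$ are fixed and $d$ grows, and if so,
at what rate?}

\begin{thebibliography}{99}
\small

\bibitem{AHA98}
F.~Aurenhammer, F.~Hoffmann and B.~Aronov.
Minkowski-type theorems and least-squares clustering.
\emph{Algorithmica} \textbf{20} (1998), 61--76.

\bibitem{Bur79}
G.R.~Burton.
The measure of the $s$-skeleton of a convex body.
\emph{Mathematika} \textbf{26} (1979), 290--301.

\bibitem{CaTa05}
E.J.~Cand\`es and T.~Tao.
Decoding by linear programming.
\emph{IEEE Trans.\ Inform.\ Theory} \textbf{51} (2005), 4203--4215.

\bibitem{Cas10}
P.~Castillon.
Submanifolds, isoperimetric inequalities and optimal transportation.
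\emph{J.\ Funct.\ Anal.} \textbf{259} (2010), 79--103.

\bibitem{DaSz01}
K.R.~Davidson and S.J.~Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces, Vol.~I},
North-Holland, 2001, 317--366.

\bibitem{EdNi20}
H.~Edelsbrunner and A.~Nikitenko.
Average and expected distortion of Voronoi paths and scapes.
arXiv:2012.03350, 2020.

\bibitem{EGK64}
H.G.~Eggleston, B.~Gr\"unbaum and V.~Klee.
Some semicontinuity theorems for convex polytopes and cell-complexes.
\emph{Comment.\ Math.\ Helv.} \textbf{39} (1964), 165--188.

\bibitem{Gut10}
L.~Guth.
The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture.
\emph{Acta Math.} \textbf{205} (2010), 263--286.

\bibitem{Kat68}
G.O.H.~Katona.
A theorem of finite sets.
In \emph{Theory of Graphs}, Academic Press, 1968, 187--207.

\bibitem{Kle70}
V.~Klee.
Which isoperimetric ratios are bounded?
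\emph{Amer.\ Math.\ Monthly} \textbf{77} (1970), 288--289.

\bibitem{Kru63}
J.B.~Kruskal.
The number of simplices in a complex.
In \emph{Mathematical Optimization Techniques},
Univ.\ of California Press, 1963, 251--278.

\bibitem{LaMa70}
D.G.~Larman and P.~Mani.
Gleichungen und Ungleichungen f\"ur die Ger\"uste von konvexen Polytopen und
Zellenkomplexen.
\emph{Comment.\ Math.\ Helv.} \textbf{45} (1970), 199--218.

\bibitem{Mag12}
F.~Maggi.
\emph{Sets of Finite Perimeter and Geometric Variational Problems.}
Cambridge Univ.\ Press, 2012.

\bibitem{Max64}
J.C.~Maxwell.
On reciprocal figures and diagrams of forces.
\emph{Philos.\ Mag.} \textbf{27} (1864), 250--261.

\bibitem{MiSc86}
V.D.~Milman and G.~Schechtman.
\emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, with an appendix by
M.~Gromov. Lecture Notes in Math.\ 1200, Springer, 1986.

\bibitem{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory.}
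Second edition, Cambridge Univ.\ Press, 2014.

\bibitem{Ser18}
D.~Serre.
Divergence-free positive symmetric tensors and fluid dynamics.
\emph{Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} \textbf{35} (2018), 1209--1234.

\end{thebibliography}
\end{document}
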